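# Time-uniform accuracy of the ensemble Kalman filter as an approximation of the nonlinear filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard perturbed-observation ensemble Kalman filter (EnKF) with $N$ members and no inflation, localization or resampling. For perturbations of size $\varepsilon$ of any detectable linear model, we prove that it approximates the true Bayesian filter with error $O(\varepsilon+N^{-1/2})$, uniformly in time. The signal may be unstable and the observations partial and nonlinear. Both rates are sharp, detectability is necessary, and the required ensemble size is linear in the dimension. For fully nonlinear observable systems with small noise, we deduce accuracy over exponentially long horizons.

## 1. The problem and previous results

Consider a signal in $\mathbb R^d$ and observations in $\mathbb R^{d'}$:
$$X_n=\Psi_n(X_{n-1})+\xi_n,\qquad Y_n=h_n(X_n)+\eta_n .\tag{1}$$
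Here $X_0\sim\mathcal N(m_0,P_0)$, $\xi_n\sim\mathcal N(0,\Sigma)$ and $\eta_n\sim\mathcal N(0,\Gamma)$ are independent, with positive definite covariances. The *true filter* $\pi_n$ is the law of $X_n$ given $Y_1=y_1,\dots,Y_n=y_n$.

The EnKF uses independent copies $x_0^i,\xi_n^i,\eta_n^i$ of $X_0,\xi_n,\eta_n$, for $1\le i\le N$, and sets
$$\hat x_n^i=\Psi_n(x_{n-1}^i)+\xi_n^i,\qquad x_n^i=\hat x_n^i+G_n\big(y_n-h_n(\hat x_n^i)-\eta_n^i\big),\tag{2}$$
$$G_n=\operatorname{cov}\big(\hat x_n,h_n(\hat x_n)\big)\big(\operatorname{cov}(h_n(\hat x_n))+\Gamma\big)^{-1}.$$
Here $\operatorname{cov}$ is the sample covariance, normalized by $N'\in\{N-1,N\}$. Write $\mu_n^N$, $\bar x_n$ and $S_n$ for the empirical measure, sample mean and sample covariance of $(x_n^i)_i$.

The problem is whether $\mu_n^N$ stays close to $\pi_n$ for all time.

**Nonlinear models.** Carrillo, Hoffmann, Stuart and Vaes [CHSV] treated the mean-field EnKF in a near-Gaussian setting. Calvello, Monmarché, Stuart and Vaes [CMSV] proved a finite-ensemble error bound $C_n(\varepsilon+N^{-1/2})$. They assume Lipschitz dynamics within sup-distance $\varepsilon$ of an affine map, affine observations and bounded data.

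The constants in both papers depend on the horizon. Removing this dependence is raised as an open problem in [CHSV, §4(iii)] and [C+], and the recent review in [CSW, §1.2] still records only finite-time results. Accuracy in the small-noise limit is posed in [CHSV, §4(xi)].

Two related results address different questions. Sanz-Alonso and Waniorek [SW] prove long-time tracking of the state by an EnKF with inflation, without approximating $\pi_n$. Del Moral and Gerber [DG, §6.2.3] bound the error of a linearized Kalman filter uniformly in time, for near-affine dynamics and an injective linear observation map.

**Linear models.** Finite-time convergence was proved in [LMT] and by Mandel, Cobb and Beezley. The time-uniform results in discrete time are as follows.

- Del Moral and Horton [DH] treat dimension one. They state that uniform error estimates for multivariate sample means are an important open question.
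- Del Moral, Nasri and Rémillard [DNR, Theorem 2.1, Corollary 2.2] obtain multivariate estimates for sample covariances and gains, for $N>d+1$.
- Cheng, Sanz-Alonso and Waniorek [CSW] treat means and covariances of deterministic square-root filters without signal noise. There, sampling error enters only at time zero.
- Hoffmann, Park and Stuart [HPS] treat $N=\infty$ with non-Gaussian initial laws.

For continuous time, see [BD2].

## 2. Results

Suppose that
$$\Psi_n(x)=a_n+A_nx+f_n(x),\qquad h_n(x)=b_n+H_nx+g_n(x),\qquad |f_n|,|g_n|\le\varepsilon\le1,$$
where $f_n,g_n$ are merely measurable. The Kalman filter of the affine part is
$$\hat m_n=a_n+A_nm_{n-1},\qquad \iota_n=y_n-b_n-H_n\hat m_n,\qquad m_n=\hat m_n+K_n\iota_n,$$
$$\hat P_n=A_nP_{n-1}A_n^T+\Sigma,\qquad K_n=\hat P_nH_n^T(H_n\hat P_nH_n^T+\Gamma)^{-1},\qquad P_n=(I-K_nH_n)\hat P_n .$$
All matrix norms are operator norms.

**Hypothesis (H).** For some $M\ge1$ and all $n$,
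$$\|A_n\|,\|H_n\|\le M,\qquad M^{-1}I\le\Sigma,\Gamma,P_0\le MI,\qquad P_n\le MI .$$

For constant $(A,H)$, boundedness of $P_n$ is classically equivalent to detectability. Put
$$D=d+d',\qquad \theta=\varepsilon+\sqrt{D/N},\qquad \Lambda_n^2=D+\sum_{j=1}^n r^{\,n-j}|\iota_j|^2,$$
where $r=r(M)\in(0,1)$ is fixed in Section 5.

**Theorem 1.** Assume (H), and let $p\ge2$ and $\varsigma\ge0$. There are $\theta_0,C>0$, depending only on $(M,p,\varsigma)$, with the following property. If $\theta\le\theta_0$, then for every data sequence and every $n\ge1$,
$$\|\mu_n^N(\varphi)-\pi_n(\varphi)\|_p\le C\theta\Lambda_n$$
for all $\varphi$ satisfying
$$|\varphi(x)-\varphi(x')|\le|x-x'|\Big(1+\frac{|x-m_n|+|x'-m_n|}{\Lambda_n}\Big)^{\varsigma}.$$
Moreover,
$$\|\bar x_n-\operatorname{mean}(\pi_n)\|_p\le C\theta\Lambda_n,\qquad \|S_n-\operatorname{Cov}(\pi_n)\|_p\le C(\theta+\varepsilon\Lambda_n+\varepsilon^2\Lambda_n^2).$$
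Here $\|\cdot\|_p$ is the $L^p$ norm over the randomness of the ensemble.

**Corollary 2.** Assume the hypotheses of Theorem 1.

(a) Suppose the data are generated by (1), independently of the ensemble noises. Then for every 1-Lipschitz $\varphi$,
$$\sup_{n\ge1}\big(\mathbb E|\mu_n^N(\varphi)-\pi_n(\varphi)|^p\big)^{1/p}\le C\sqrt D\,\big(\varepsilon+\sqrt{D/N}\big).$$
The same bound holds for $\bar x_n-\operatorname{mean}(\pi_n)$.

(b) Suppose the affine part is constant in time and the data are bounded. Then $\sup_n\|\mu_n^N(\varphi)-\pi_n(\varphi)\|_p=O(\varepsilon+N^{-1/2})$ for every $\varphi$ whose local Lipschitz constant is $O(1+|x|^\varsigma)$.

For detectable models, (b) makes the bound of [CMSV] uniform in time. It also removes the Lipschitz assumption and allows nonlinear observations. The case $\varepsilon=0$ of (a) answers the discrete-time question of [DH]. The ensemble size needed is $N\ge C(M,p)D$. Some such condition is necessary for covariance accuracy, since $S_n$ is singular when $N\le d$.

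**Proposition 3 (sharpness).** If $\varepsilon=0$, then, without assuming (H),
$$\mathbb E|\bar x_n-m_n|^2\ge \operatorname{tr}(P_n)/N .$$
Thus boundedness of $P_n$ is necessary, and the rate $N^{-1/2}$ is optimal. The rate $\varepsilon$ in Theorem 1 is also optimal.

The last result requires no closeness to a linear model.

**Theorem 4 (small noise).** Let $\Psi_n=\Psi$ and $h_n=h$ be $C^2$. Let $\mathcal K$ be compact with $\Psi(\mathcal K)\subset\operatorname{int}\mathcal K$. Suppose that, for some $L$, the delay map
$$x\mapsto\big(h(x),h(\Psi(x)),\dots,h(\Psi^{L-1}(x))\big)$$
has injective derivative at every point of $\mathcal K$. Take $m_0\in\mathcal K$, and replace $P_0,\Sigma,\Gamma$ by $\delta^2P_0,\delta^2\Sigma,\delta^2\Gamma$ in (1) and (2).

There are $c,C>0$ such that, for all $\delta\in(0,1]$, $n\ge1$ and $N\ge2$,
$$\mathbb E|\mu_n^N(\varphi)-\pi_n(\varphi)|\le C\big(\delta\log(nN)+N^{-1/2}+ne^{-cN}\big).$$
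The data are generated by the model. The function $\varphi$ may depend measurably on $Y_1,\dots,Y_n$, and satisfies $|\varphi|\le1$ and $\operatorname{Lip}(\varphi)\le1/\delta$.

These test functions resolve the posterior at its own scale $\delta$. The derivative condition is the immersion part of Takens' embedding condition. It holds, for example, for the Hénon map observed through its first coordinate. Theorem 4 is not uniform in time, but for $N$ polynomial in $1/\delta$ its bound tends to zero whenever $\log n=o(\min(N,1/\delta))$.

**Method.** We start from the idea of Bishop and Del Moral [BD1]: bound the logarithm of the norm of a random transition matrix by a stable deterministic rate plus accumulated fluctuations. Their moment bounds require a negative Euclidean logarithmic norm and hold on a logarithmic horizon.

We carry out this idea in a norm built from the ensemble itself. In that norm the fluctuations are only the *new* errors made at each step, so they can be integrated one at a time over any horizon. This is estimate (8) below. Covariance-weighted norms and the contraction of Riccati maps go back to [A, Bo]. A separate entropy argument handles the true filter.

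## 3. Preliminaries

In Sections 3–6, the constants $c,C$ depend only on $M$ and the exponents in use. For symmetric matrices, write $U\approx_tV$ if $e^{-t}V\le U\le e^tV$. Parameters add when this relation is chained.

The triangle inequality for the vector $(B^Tu,E^Tu)$ gives
$$|(B-\tilde B)^Tu|\le t|E^Tu|\ \ \forall u\quad\Longrightarrow\quad BB^T+EE^T\approx_{2t}\tilde B\tilde B^T+EE^T.\tag{3}$$

For $V>0$ and any gain $G$, define the positive definite matrix
$$J_n(G,V)=(I-GH_n)V(I-GH_n)^T+G\Gamma G^T .$$
If $V\approx_tV'$, then $J_n(G,V)\approx_tJ_n(G,V')$. Completing the square gives $J_n(G,\hat P_n)\ge J_n(K_n,\hat P_n)=P_n$.

Set $\rho=M^4/(1+M^4)$ and $F_n=(I-K_nH_n)A_n$. By (H),
$$A_nP_{n-1}A_n^T\le\tfrac{\rho}{1-\rho}\Sigma,\qquad\text{equivalently}\qquad A_nP_{n-1}A_n^T\le\rho\hat P_n.\tag{4}$$
Also $\|K_n\|\le C$ and $P_n^{-1}=\hat P_n^{-1}+H_n^T\Gamma^{-1}H_n\le CI$. By (4), $F_nP_{n-1}F_n^T\le\rho P_n$, so
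$$\|F_n\cdots F_{l+1}\|\le C\rho^{(n-l)/2}.\tag{5}$$

Noncentral Wishart matrices arise in the EnKF as in [DH, DNR]. We need a relative error bound that is uniform in the noncentrality.

**Lemma 5.** Let $m=N-1$ and $s\le D$. Let $B\in\mathbb R^{d\times m}$ and $E\in\mathbb R^{d\times s}$ be deterministic, with $V=BB^T+EE^T>0$. Let $W$ be an $s\times m$ standard Gaussian matrix, and put $Z=B+EW/\sqrt{N'}$. Let $\zeta$ be the least $t$ with $ZZ^T\approx_tV$.

There are absolute constants such that, for $N\ge CD$,
$$\mathbb P(\zeta>t)\le Ce^{-cN\min(t,t^2)}\qquad\text{for } t\ge C\sqrt{D/N}.$$
Consequently, $\|e^{3\zeta}-1\|_q\le C_q\sqrt{D/N}$ whenever $q\ge1$ and $N\ge C_qD$.

*Proof.* Multiplying by $V^{-1/2}$, assume $V=I$. Then $\|B\|,\|E\|\le1$.

*Bounded $t$.* Let $O$ be an $m\times d$ matrix with orthonormal columns whose span contains the rows of $B$. Then
$$\|ZZ^T-I\|\le\|WW^T/N'-I\|+2\|WO\|/\sqrt{N'},$$
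and $WO$ is an $s\times d$ standard Gaussian matrix.

For $a\le b$, the singular values of an $a\times b$ standard Gaussian matrix lie within $\sqrt a+x$ of $\sqrt b$ with probability at least $1-2e^{-x^2/2}$ [DS, Theorem II.13]. Hence, for $\sqrt{D/N}\le u\le1$, we have $\|ZZ^T-I\|\le Cu$ with probability at least $1-4e^{-Nu^2/2}$. This proves the claim for $t\le1$. After decreasing $c$, it also proves it for $t\le t_0$, where $t_0$ is any absolute constant.

*Large $t$.* Put $a=e^{-t/2}\le1/8$. If $\zeta>t$, then $\|Z\|>1/a$ or $\min_{|u|=1}|Z^Tu|<a$. By the singular value bound, the first event has probability at most $2e^{-cN/a^2}\le2e^{-cNt}$.

For a unit vector $u$, we have $Z^Tu\sim\mathcal N(b,\sigma^2I_m/N')$ with $|b|^2+\sigma^2=1$. On the ball of radius $1/4$ about the origin, its density is at most $(C\sqrt m)^m$. This is immediate if $\sigma\ge1/2$. If $0<\sigma<1/2$, the ball is at distance at least $1/2$ from $b$, and $\sigma^{-1}e^{-1/(8\sigma^2)}$ is bounded. If $\sigma=0$, the ball has probability zero. Therefore
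$$\mathbb P(|Z^Tu|\le2a)\le(Ca)^m .$$

Take an $a^2$-net of the unit sphere with at most $(3/a^2)^d$ points. If $\|Z\|\le1/a$ and $\min_{|u|=1}|Z^Tu|<a$, some net point satisfies $|Z^Tu|\le2a$. For $m\ge4d$ and $t\ge t_0$, this has probability at most
$$(3/a^2)^d(Ca)^m\le(C'a^{1/2})^m\le e^{-tm/8}.$$

The moment bound follows from $\mathbb E(e^{3\zeta}-1)^q\le C_q\int_0^\infty t^{q-1}e^{3qt}\,\mathbb P(\zeta>t)\,dt$. ∎

## 4. Stability of the ensemble

Fix the data. Let $\mathcal F_n$ be generated by the ensemble's random inputs up to time $n$.

Choose an $N\times(N-1)$ matrix $O$ with orthonormal columns orthogonal to $(1,\dots,1)^T$. For a family of vectors $w=(w^i)$, put $[w]=(w^1,\dots,w^N)O/\sqrt{N'}$. This operation has the following properties:

- It is linear and kills constant families.
- $\operatorname{cov}(w,\tilde w)=[w][\tilde w]^T$.
- $\|[w]\|\le\sqrt2\max_i|w^i|$.
- $[\xi_n]=\Sigma^{1/2}W/\sqrt{N'}$ with $W$ standard Gaussian, and similarly for $[\eta_n]$ and $[x_0]$.

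### 4.1 One step

Write $f^i=f_n(x_{n-1}^i)$, $g^i=g_n(\hat x_n^i)$ and $h^i=h_n(\hat x_n^i)$. Put
$$\varepsilon'=\sqrt{2M}\,\varepsilon,\qquad V_n=A_nS_{n-1}A_n^T+\Sigma,\qquad \hat S_n=\operatorname{cov}(\hat x_n).$$

We have $[\hat x_n]=(A_n[x_{n-1}]+[f])+[\xi_n]$. Apply Lemma 5 conditionally on $\mathcal F_{n-1}$, and call the resulting variable $\zeta_n$. Since $|[f]^Tu|\le\varepsilon'|\Sigma^{1/2}u|$, (3) gives
$$\hat S_n\approx_{\zeta_n+2\varepsilon'}V_n .$$

Next define
$$\tilde J(G)=([\hat x_n]-G[h])([\hat x_n]-G[h])^T+G\Gamma G^T.$$
Completing the square shows that $\tilde J(G_n)\le\tilde J(G)$ for all $G$. We have $[h]=H_n[\hat x_n]+[g]$ and $|[g]^TG^Tu|\le\varepsilon'|\Gamma^{1/2}G^Tu|$. So (3) gives, simultaneously for all $G$,
$$\tilde J(G)\approx_{2\varepsilon'}J_n(G,\hat S_n)\approx_{\zeta_n+2\varepsilon'}J_n(G,V_n).$$

Finally, $[x_n]=([\hat x_n]-G_n[h])-G_n[\eta_n]$. Lemma 5, applied conditionally on $\mathcal F_{n-1}$ and $(\xi_n^i)_i$, gives a variable $\zeta_n'$ with $S_n\approx_{\zeta_n'}\tilde J(G_n)$. With $\tau_n=\zeta_n+\zeta_n'+4\varepsilon'$, we conclude that
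$$e^{-\tau_n}J_n(G_n,V_n)\le S_n\le e^{\tau_n}J_n(K_n,V_n).\tag{6}$$

Let $\tau_0$ be the least $t$ with $S_0\approx_tP_0$, and let $\mathcal F_{-1}$ be trivial. Lemma 5 and convexity of the exponential show that, for each $q$ and all sufficiently small $\theta$,
$$\mathbb E\big[(e^{\tau_n}-1)^q\mid\mathcal F_{n-1}\big]^{1/q}\le C\theta\qquad(n\ge0).\tag{7}$$
This holds whatever the state of the ensemble at time $n-1$.

### 4.2 The logarithmic norm estimate

Define the random error propagator and a scalar sequence $v_n\ge1$ by
$$F_n^N=(I-G_nH_n)A_n,\qquad v_0=e^{\tau_0},\qquad v_n=e^{\tau_n}(1-\rho+\rho v_{n-1}).$$

**Proposition 6.** Almost surely, for all $0\le l\le n$, we have $v_n^{-1}P_n\le S_n\le v_nP_n$ and
$$\log\|F_n^N\cdots F_{l+1}^N\|\le\log(Cv_l)+\sum_{j=l+1}^n\Big(\tfrac12\log\rho+\tau_j\Big).\tag{8}$$
Moreover, for $n\ge1$,
$$\|G_n-K_n\|\le C(v_n-1+\varepsilon).\tag{9}$$

*Proof.* The covariance bound holds at time $0$. Assume it at time $n-1$, and write $v=v_{n-1}$ and $w=1-\rho+\rho v$. By (4) and convexity of $x\mapsto1/x$,
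$$w^{-1}\hat P_n\le(1-\rho+\rho/v)\hat P_n\le V_n\le w\hat P_n .$$
Inserting this in (6) gives
$$S_n\le v_nJ_n(K_n,\hat P_n)=v_nP_n,\qquad S_n\ge v_n^{-1}J_n(G_n,\hat P_n)\ge v_n^{-1}P_n.$$
This completes the induction. It also shows that $v_n^{-1}\hat P_n\le\hat S_n\le v_n\hat P_n$.

By (4), $A_nS_{n-1}A_n^T\le\frac{\rho v}{1-\rho}\Sigma$. This is equivalent to $A_nS_{n-1}A_n^T\le(\rho v/w)V_n$. The left half of (6) now yields
$$F_n^NS_{n-1}(F_n^N)^T\le\frac{\rho v}{w}J_n(G_n,V_n)\le\rho e^{2\tau_n}\frac{v_{n-1}}{v_n}S_n .$$
Thus $Q_n=S_n/v_n$ satisfies
$$F_n^NQ_{n-1}(F_n^N)^T\le\rho e^{2\tau_n}Q_n .$$
Iterate this, and use $Q_n\le MI$ and $Q_l\ge cv_l^{-2}I$. This proves (8).

For (9), use the identity
$$(G_n-K_n)([h][h]^T+\Gamma)=\big([\hat x_n][h]^T-\hat P_nH_n^T\big)-K_n\big([h][h]^T-H_n\hat P_nH_n^T\big).$$
We have $\|\hat S_n-\hat P_n\|\le C(v_n-1)$, $\|[\hat x_n]\|\le C\sqrt{v_n}$ and $\|[g]\|\le\sqrt2\,\varepsilon$. The right side therefore has norm at most $C(v_n-1+\varepsilon\sqrt{v_n})\le C'(v_n-1+\varepsilon)$. Since $\Gamma\ge M^{-1}I$, (9) follows. ∎

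Fix $q$. By (7), for small $\theta$ we have $\mathbb E[e^{q\tau_n}\mid\mathcal F_{n-1}]\le\rho^{-q/4}$. Since
$$v_n-1=(e^{\tau_n}-1)+\rho e^{\tau_n}(v_{n-1}-1),$$
we obtain $\|v_n-1\|_q\le C\theta+\rho^{3/4}\|v_{n-1}-1\|_q$. Hence $\sup_n\|v_n-1\|_q\le C\theta$. Proposition 6 and successive conditioning now give, on every horizon,
$$\|S_n-P_n\|_q+\|G_n-K_n\|_q\le C\theta,\qquad \|F_n^N\cdots F_{l+1}^N\|_q\le C\rho^{(n-l)/4}.\tag{10}$$

### 4.3 Coupling with independent samples

We use a synchronous coupling, as in [LMT]. Put $z_0^i=x_0^i-m_0$ and
$$\hat z_n^i=A_nz_{n-1}^i+\xi_n^i,\qquad z_n^i=(I-K_nH_n)\hat z_n^i-K_n\eta_n^i.\tag{11}$$
For each $n$, the $z_n^i$ are independent with law $\mathcal N(0,P_n)$. The errors $e_n^i=x_n^i-m_n-z_n^i$ satisfy $e_0^i=0$ and
$$e_n^i=F_n^Ne_{n-1}^i+(G_n-K_n)(\iota_n-H_n\hat z_n^i-\eta_n^i)+(I-G_nH_n)f^i-G_ng^i.\tag{12}$$

By (10) with $q=4p$, the last three terms have $L^{2p}$ norm at most $C\theta(\sqrt D+|\iota_n|)$. Solve the recursion and apply Hölder's inequality, then Cauchy–Schwarz. Provided $r\ge\rho^{1/4}$, this gives
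$$\|e_n^i\|_p\le C\theta\sum_{j=1}^n\rho^{(n-j)/4}\big(\sqrt D+|\iota_j|\big)\le C\theta\Lambda_n.\tag{13}$$

## 5. The true filter stays nearly Gaussian

Write $\mathrm{KL}$ for relative entropy. We use three known inequalities.

**Gaussian Hölder inequality** [CDP, Theorem 1(i)]. Let $Z_1,\dots,Z_m$ be jointly Gaussian vectors whose covariance satisfies $T\le\kappa\operatorname{diag}(T_{11},\dots,T_{mm})$. Then, for measurable $u_i\ge0$,
$$\mathbb E\prod_iu_i(Z_i)\le\prod_i\big(\mathbb E\,u_i(Z_i)^\kappa\big)^{1/\kappa}.\tag{14}$$
In particular, this applies to any disjoint blocks of a Gaussian vector whose covariance has condition number at most $\kappa$.

**Entropy inequality.** We have $\nu(U)\le\mathrm{KL}(\nu|\gamma)+\log\gamma(e^U)$. Say that $U$ has *variance proxy* $s$ under $\gamma$ if $\log\gamma(e^{\lambda(U-\gamma(U))})\le\lambda^2s/2$ for all real $\lambda$. Optimizing over $\lambda$ then gives
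$$|\nu(U)-\gamma(U)|\le\sqrt{2s\,\mathrm{KL}(\nu|\gamma)}.\tag{15}$$
If $\gamma(e^{U^2/b^2})\le2$, then $U$ has variance proxy $Cb^2$ [V, §§2.5–2.6].

**Talagrand's inequality** [T]. If $\gamma=\mathcal N(m,P)$, then $W_2(\nu,\gamma)^2\le2\|P\|\,\mathrm{KL}(\nu|\gamma)$.

The next lemma shows that perturbations of a Gaussian chain are forgotten exponentially fast. Its last step is a discrete form of Widman's hole-filling argument from elliptic regularity.

**Lemma 7.** Let $\gamma$ be the law of a Gaussian Markov chain $(x_0,\dots,x_n)$ whose covariance has condition number at most $\kappa$. Suppose $U_j=U_j(x_{j-1},x_j)$ has variance proxy $s_j$ under $\gamma$. Let $\nu\propto\exp(\sum_{j=1}^nU_j)\,\gamma$. Then the time-$n$ marginals satisfy
$$\mathrm{KL}(\nu_n|\gamma_n)\le20\kappa^2\sum_{j=1}^nr_0^{\,n-j}s_j,\qquad r_0=1-\frac1{2\kappa}.$$

*Proof.* A subscript $l{:}n$ denotes the marginal on $(x_l,\dots,x_n)$. Put
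$$\alpha_l=\mathrm{KL}(\nu_l|\gamma_l),\quad \beta_l=\mathrm{KL}(\nu_{l:n}|\gamma_{l:n}),\quad \mathcal U_l=\sum_{j>l}U_j,\quad \sigma_l=2\kappa\sum_{j>l}s_j .$$
All these entropies are finite because $\mathcal U_0$ has all exponential moments. Also $\alpha_l\le\beta_l$.

Split $\mathcal U_l$ into even and odd terms. Apply Cauchy–Schwarz, and then (14) to each group. This shows that $\mathcal U_l$ has variance proxy $\sigma_l$.

Next take $u_j=(d\nu_j/d\gamma_j)^{1/\kappa}$. By (14), $\gamma(\prod_{j\ge l}u_j)\le1$. The entropy inequality therefore gives
$$\Theta_l:=\sum_{j=l}^n\alpha_j\le\kappa\beta_l.\tag{16}$$

Let $\tilde\nu=\nu_l(dx_l)\,\gamma(dx_{l+1:n}\mid x_l)$. Then $\mathrm{KL}(\tilde\nu|\gamma_{l:n})=\alpha_l$. By the Markov property,
$$\frac{d\nu_{l:n}}{d\tilde\nu}=\frac{e^{\mathcal U_l}}{\gamma(e^{\mathcal U_l}\mid x_l)}.$$
The chain rule, Jensen's inequality and two applications of (15) give
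$$\beta_l\le\alpha_l+\nu(\mathcal U_l)-\tilde\nu(\mathcal U_l)\le\alpha_l+2\sqrt{2\sigma_l\beta_l}\le\alpha_l+\tfrac12\beta_l+4\sigma_l .$$
So $\beta_l\le2\alpha_l+8\sigma_l$. Substituting this and $\alpha_l=\Theta_l-\Theta_{l+1}$ into (16), we get
$$\Theta_{l+1}\le r_0\Theta_l+4\sigma_l .$$

To start the recursion, Jensen's inequality and (15) give $\beta_0\le\nu(\mathcal U_0)-\gamma(\mathcal U_0)\le\sqrt{2\sigma_0\beta_0}$. Hence $\Theta_0\le2\kappa\sigma_0$, and
$$\alpha_n=\Theta_n\le2\kappa r_0^n\sigma_0+4\sum_{l<n}r_0^{n-1-l}\sigma_l\le20\kappa^2\sum_jr_0^{n-j}s_j.\qquad∎$$

**Proposition 8.** Assume (H), and let $\gamma_n=\mathcal N(m_n,P_n)$. For every data sequence and every $n\ge1$,
$$\mathrm{KL}(\pi_n|\gamma_n)\le C\varepsilon^2\Lambda_n^2,\qquad W_2(\pi_n,\gamma_n)\le C\varepsilon\Lambda_n,\qquad \pi_n\big(e^{|x-m_n|/\Lambda_n}\big)\le C .$$

*Proof.* Let $\gamma$ be the posterior law of $(x_0,\dots,x_n)$ in the affine model. It is Gaussian and Markov, with last marginal $\gamma_n$.

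*Condition number.* The precision form of $\gamma$ is
$$\mathcal Q(x)=|P_0^{-1/2}x_0|^2+\sum_{j=1}^n\Big(|\Sigma^{-1/2}(x_j-A_jx_{j-1})|^2+|\Gamma^{-1/2}H_jx_j|^2\Big).$$
Clearly $\mathcal Q(x)\le C|x|^2$. Conversely, we have the identity
$$x_j=F_jx_{j-1}+(I-K_jH_j)(x_j-A_jx_{j-1})+K_jH_jx_j .$$
Together with (5) and Young's convolution inequality, it gives $|x|^2\le C\mathcal Q(x)$. Thus Lemma 7 applies with $\kappa=\kappa(M)$, independently of $n$. We fix
$$r=\max(r_0,\rho^{1/4}).$$

*Residuals.* Define
$$\mathcal R_j(x)=\big(\Sigma^{-1/2}(x_j-a_j-A_jx_{j-1}),\ \Gamma^{-1/2}(y_j-b_j-H_jx_j)\big)\in\mathbb R^D,$$
and let $\bar{\mathcal R}_j=\gamma(\mathcal R_j)$. The density of $\gamma_{l:n}$ is proportional to
$$\exp\Big(-\tfrac12|P_l^{-1/2}(x_l-m_l)|^2-\tfrac12\sum_{j>l}|\mathcal R_j(x)|^2\Big).$$
It is maximal at its mean. Compare with the point $x_j=m_j$, where $|\mathcal R_j|\le C|\iota_j|$. This gives $\sum_{j>l}|\bar{\mathcal R}_j|^2\le C\sum_{j>l}|\iota_j|^2$ for every $l$.

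The weight $j\mapsto r^{n-j}$ is increasing, so it is a nonnegative combination of the indicators of $\{j>l\}$. Hence
$$\sum_jr^{n-j}\big(D+|\bar{\mathcal R}_j|^2\big)\le C\Lambda_n^2.\tag{17}$$

*The perturbation.* The true path posterior is proportional to $e^{\sum_jU_j}\gamma$, where
$$U_j=\langle\mathcal R_j,\psi_j\rangle-\tfrac12|\psi_j|^2,\qquad \psi_j=\big(\Sigma^{-1/2}f_j(x_{j-1}),\Gamma^{-1/2}g_j(x_j)\big).$$
Thus $|U_j|\le C\varepsilon(1+|\bar{\mathcal R}_j|+|\mathcal R_j-\bar{\mathcal R}_j|)$. Under $\gamma$, the vector $\mathcal R_j-\bar{\mathcal R}_j$ is centered Gaussian with covariance at most $CI$. So $U_j$ has variance proxy $s_j=C\varepsilon^2(D+|\bar{\mathcal R}_j|^2)$. Lemma 7 and (17) prove the first claim. Talagrand's inequality proves the second.

*Exponential moment.* For $0\le\lambda\le1/\Lambda_n$, let $\pi^\lambda\propto e^{\lambda|x-m_n|}\pi_n$. This amounts to adding $\lambda|x_n-m_n|$ to $U_n$. The new variance proxy is at most $2s_n+C\lambda^2D\le2s_n+C$.

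Lemma 7 and Talagrand's inequality give $W_2(\pi^\lambda,\gamma_n)\le C\Lambda_n$. Therefore
$$\frac{d}{d\lambda}\log\pi_n\big(e^{\lambda|x-m_n|}\big)=\pi^\lambda(|x-m_n|)\le C\Lambda_n.$$
Integrate over $0\le\lambda\le1/\Lambda_n$. ∎

## 6. Proofs of the time-uniform results

**Proof of Theorem 1.** Write $\mu_n^N(\varphi)-\pi_n(\varphi)$ as
$$\frac1N\sum_i\big(\varphi(x_n^i)-\varphi(m_n+z_n^i)\big)+\Big(\frac1N\sum_i\varphi(m_n+z_n^i)-\gamma_n(\varphi)\Big)+\big(\gamma_n(\varphi)-\pi_n(\varphi)\big).$$
Recall that $\|z_n^i\|_q\le C\sqrt D\le C\Lambda_n$.

- The first term has $L^p$ norm at most $C\theta\Lambda_n$, by Hölder's inequality and (13) with exponent $2p(1+\varsigma)$.
- The second is a centered average of independent variables. The Marcinkiewicz–Zygmund inequality bounds its $L^p$ norm by $C\sqrt{D/N}$.
- For the third, use an optimal $W_2$ coupling and Cauchy–Schwarz. The last two bounds of Proposition 8 give $C\varepsilon\Lambda_n$.

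The same decomposition applies to the mean, since $N^{-1}\sum_iz_n^i\sim\mathcal N(0,P_n/N)$.

For a unit vector $u$, the standard deviations of $u\cdot x$ under $\pi_n$ and $\gamma_n$ differ by at most $W_2(\pi_n,\gamma_n)$. Hence $\|\operatorname{Cov}(\pi_n)-P_n\|\le C(\varepsilon\Lambda_n+\varepsilon^2\Lambda_n^2)$. Combine this with (10). ∎

**Proof of Corollary 2.** For data generated by (1), put $\Delta_n=X_n-m_n$. With $f_n,g_n$ evaluated along the signal,
$$\begin{aligned}\Delta_n&=F_n\Delta_{n-1}+(I-K_nH_n)(f_n+\xi_n)-K_n(g_n+\eta_n),\\ \iota_n&=H_n(A_n\Delta_{n-1}+f_n+\xi_n)+g_n+\eta_n.\end{aligned}\tag{18}$$
By (5), the $L^p$ norms of $\Delta_n$, $\iota_n$ and $\Lambda_n$ are at most $C\sqrt D$. Applying Theorem 1 conditionally on the data proves (a).

For (b), we have $m_n=F_nm_{n-1}+(I-K_nH)a+K_n(y_n-b)$. By (5), the sequences $m_n$, $\iota_n$ and $\Lambda_n$ are bounded. Theorem 1 then applies to a fixed multiple of $\varphi$. ∎

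**Proof of Proposition 3.** If $\varepsilon=0$, the gains are functions of $[x_0]$, $[\xi_j]$ and $[\eta_j]$. These matrices are independent of the sample averages of the same Gaussian inputs. Given the gains, $\bar x_n$ therefore has covariance $\Pi_n/N$, where
$$\Pi_0=P_0,\qquad \Pi_n=J_n(G_n,A_n\Pi_{n-1}A_n^T+\Sigma).$$
By induction, $\Pi_n\ge J_n(G_n,\hat P_n)\ge P_n$. This proves the lower bound.

For the rate in $\varepsilon$, take $d=d'=1$, $\Psi=0$, $h(x)=\varepsilon\cos x$, $P_0=\Sigma=\Gamma=1$ and $y_n=1$. Let $Z\sim\mathcal N(0,1)$. Since $\operatorname{Cov}(Z,\cos Z)=0$, we have $G_n\to0$ and $\mu_n^N(\cos)\to\mathbb E\cos Z$ as $N\to\infty$. However, Bayes' formula gives
$$\pi_n(\cos)=\mathbb E\cos Z+\varepsilon\operatorname{Var}(\cos Z)+O(\varepsilon^2).\qquad∎$$

## 7. Proof of Theorem 4

We linearize along the extended Kalman filter, as is customary in small-noise filtering [P]. Constants may now depend on the model and its dimension, but not on $\delta,n,N$. The left side of the claimed bound is at most $2$, so we may assume that $N$ is large and $\delta\log(nN)$ is small.

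**Step 1: (H) holds along pseudo-orbits.** Consider a finite sequence with $w_0\in\mathcal K$ and $|w_j-\Psi(w_{j-1})|\le\omega$. For small $\omega$, it stays in $\mathcal K$. Put $A_j=\nabla\Psi(w_{j-1})$ and $H_j=\nabla h(\Psi(w_{j-1}))$, the Jacobian matrices.

Stack the matrices $H_{l+i}A_{l+i}\cdots A_{l+1}$, for $0\le i<L$, into a matrix $\mathcal O_l$. As $\omega\to0$, the difference between $\mathcal O_l$ and the derivative of the delay map at $\Psi(w_{l-1})$ tends to zero uniformly. By compactness, we can fix $\omega$ so that every $\mathcal O_l$ has a uniformly bounded left inverse.

In the associated linear model, $(Y_l,\dots,Y_{l+L-1})$ equals $\mathcal O_lX_l$ plus noise of bounded covariance. So $X_l$, and hence $X_{l+L-1}$, has a linear estimator with bounded error covariance. Optimality of the Kalman filter bounds $P_{l+L-1}$. For $j<L$, the prior covariance bounds $P_j$. Thus (H) holds with one constant $M$ along all such sequences.

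**Step 2: an auxiliary model.** Divide all states and observations by $\delta$. The maps become $\Psi^\delta(x)=\Psi(\delta x)/\delta$ and $h^\delta(x)=h(\delta x)/\delta$. The covariances become $P_0,\Sigma,\Gamma$, and $\varphi$ becomes 1-Lipschitz. Put
$$R_0^2=C_2\log(nN),\qquad R=C_1R_0,$$
with large constants $C_1,C_2$ chosen below.

For each data sequence, define maps $\Psi_j,h_j$ and their Kalman quantities recursively.

- If $|\iota_i|\le R$ for all $i<j$, take as affine parts the tangent maps of $\Psi^\delta$ at $m_{j-1}$ and of $h^\delta$ at $\hat m_j=\Psi^\delta(m_{j-1})$. Let $f_j,g_j$ equal the Taylor remainders within distance $R$ of these respective points, and zero elsewhere.
- Otherwise, set $\Psi_j=0$ and $h_j=0$, with zero affine parts.

While the first case applies and $|\iota_j|\le R$, induction gives $\delta|m_j-\hat m_j|\le C\delta R\le\omega$. So Step 1 applies to $w_j=\delta m_j$. In the second case, $P_j=\Sigma$. For every data sequence, the auxiliary model therefore satisfies (H), with
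$$\varepsilon=C\delta R^2\le C'\delta\log(nN).$$

Generate an auxiliary signal, data $\tilde Y$ and ensemble from these maps, using the same Gaussian inputs as the original system. The maps at time $j$ depend only on earlier observations. By Bayes' formula, the auxiliary posterior given $\tilde Y=y$ is thus the filter $\tilde\pi_n$ of the model with its maps frozen at $y$.

Apply Theorem 1 conditionally on $\tilde Y$. Both (5) and (18) hold pathwise, so $\mathbb E\Lambda_n\le C$. We obtain
$$\mathbb E|\tilde\mu_n^N(\varphi)-\tilde\pi_n(\varphi)|\le C\big(\delta\log(nN)+N^{-1/2}\big),\tag{19}$$
where $\varphi$ is evaluated at the data $\tilde Y$.

**Step 3: the two systems agree with high probability.** Let $\mathcal E$ be the event on which both of the following hold:

- All centered Gaussian inputs of the signal, data and ensemble up to time $n$ have norm at most $R_0$.
- The auxiliary ensemble satisfies $e^{\tau_j}\le\rho^{-1/4}$ for $0\le j\le n$.

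For $C_2$ large, Gaussian tail bounds and Lemma 5 give
$$\mathbb P(\mathcal E^c)\le CnNe^{-cR_0^2}+Cne^{-cN}\le C/N+Cne^{-cN}.\tag{20}$$

On $\mathcal E$, the recursion for $v_j$ gives $v_j\le C$. Proposition 6 then gives $\|G_j\|\le C$ and $\|F_j^N\cdots F_{l+1}^N\|\le C\rho^{(j-l)/4}$. By (5), (11), (12) and (18), the auxiliary system satisfies
$$|\iota_j|,\ \ |X_j-m_j|,\ \ |X_j-\hat m_j|,\ \ |x_j^i-m_j|,\ \ |\hat x_j^i-\hat m_j|\ \le\ C_1R_0$$
up to time $n$. Since $\varepsilon\le1\le R_0$, this constant $C_1$ depends only on $M$, and we use it in the definition of $R$.

No cutoff therefore acts on $\mathcal E$. By induction, the original and auxiliary signals, data and ensembles coincide on $\mathcal E$ up to time $n$.

**Step 4: comparing posteriors.** Let $\mathsf p(x,y)$ and $\tilde{\mathsf p}(x,y)$ be the joint densities of the time-$n$ state and the data in the two systems. By Step 3, their $L^1$ distance is at most $2\mathbb P(\mathcal E^c)$. Consequently,
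$$\int\tilde{\mathsf p}(y)\,\|\tilde\pi_n(\cdot|y)-\pi_n(\cdot|y)\|_{L^1}\,dy\le\iint|\tilde{\mathsf p}-\mathsf p|+\int|\tilde{\mathsf p}(y)-\mathsf p(y)|\,dy\le4\mathbb P(\mathcal E^c).$$
Since $|\varphi|\le1$, the original error exceeds the left side of (19) by at most $6\mathbb P(\mathcal E^c)$. Now apply (20). ∎

## References

[A] B. D. O. Anderson, Stability properties of Kalman–Bucy filters, *J. Franklin Inst.* 291 (1971).

[BD1] A. N. Bishop, P. Del Moral, Stability properties of systems of linear stochastic differential equations with random coefficients, arXiv:1804.09349.

[BD2] A. N. Bishop, P. Del Moral, On the mathematical theory of ensemble (linear-Gaussian) Kalman–Bucy filtering, *Math. Control Signals Systems* 35 (2023).

[Bo] P. Bougerol, Kalman filtering with random coefficients and contractions, *SIAM J. Control Optim.* 31 (1993).

[C+] E. Calvello, J. A. Carrillo, F. Hoffmann, P. Monmarché, A. M. Stuart, U. Vaes, Statistical accuracy of the ensemble Kalman filter in the near-linear setting, arXiv:2503.16154.

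[CDP] W.-K. Chen, N. Dafnis, G. Paouris, Improved Hölder and reverse Hölder inequalities for Gaussian random vectors, *Adv. Math.* 280 (2015), arXiv:1306.2410.

[CHSV] J. A. Carrillo, F. Hoffmann, A. M. Stuart, U. Vaes, The mean field ensemble Kalman filter: near-Gaussian setting, arXiv:2212.13239.

[CMSV] E. Calvello, P. Monmarché, A. M. Stuart, U. Vaes, Accuracy of the ensemble Kalman filter in the near-linear setting, arXiv:2409.09800.

[CSW] X. Cheng, D. Sanz-Alonso, N. Waniorek, Time-uniform accuracy of ensemble Kalman filters with localization, arXiv:2609.23927.

[DG] P. Del Moral, M. Gerber, A perturbation theory for Feynman–Kac models and their particle interpretations, arXiv:2610.21587.

[DH] P. Del Moral, E. Horton, A theoretical analysis of one-dimensional discrete generation ensemble Kalman particle filters, arXiv:2107.01855.

[DNR] P. Del Moral, B. Nasri, B. Rémillard, Fluctuations and long-time stability of multivariate ensemble Kalman filters, arXiv:2601.17392.

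[DS] K. Davidson, S. Szarek, Local operator theory, random matrices and Banach spaces, in *Handbook of the Geometry of Banach Spaces I*, 2001.

[HPS] F. Hoffmann, S. Park, A. M. Stuart, Large-time behavior and accuracy of the mean-field ensemble Kalman filter in the linear detectable setting, arXiv:2606.07729.

[LMT] F. Le Gland, V. Monbet, V.-D. Tran, Large sample asymptotics for the ensemble Kalman filter, in *The Oxford Handbook of Nonlinear Filtering*, 2011.

[P] J. Picard, Efficiency of the extended Kalman filter for nonlinear systems with small noise, *SIAM J. Appl. Math.* 51 (1991).

[SW] D. Sanz-Alonso, N. Waniorek, Long-time accuracy of ensemble Kalman filters for chaotic and machine-learned dynamical systems, 2025.

[T] M. Talagrand, Transportation cost for Gaussian and other product measures, *Geom. Funct. Anal.* 6 (1996).

[V] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
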